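\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{nrthm}{Theorem (Napier--Ramachandran)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\ol}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vphi}{\varphi}
\begin{document}

\title[Weak Lefschetz theorems for K\"ahler manifolds]
{Weak Lefschetz theorems for compact K\"ahler manifolds
and sharp bounds for the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak Lefschetz theorem of Napier and Ramachandran is extended
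from projective manifolds to all compact K\"ahler manifolds, with no
additional hypothesis. The proof relies on recent theorems about
fundamental groups of special manifolds. The second part, which is
independent of those theorems, answers the question of Napier and
Ramachandran about numerical bounds. If a compact $m$-fold $Y$ is
immersed in a compact K\"ahler manifold $(X,\omega)$ of dimension
$m+r$, and the Harder--Narasimhan slopes $\mu_1,\dots,\mu_r$ of the
normal bundle are positive, then the image of $\pi_1(Y)$ in $\pi_1(X)$
has index at most
$(\int_Y\omega^m)^{r+1}/(\mu_1\cdots\mu_r\int_X\omega^{m+r})$.
This bound is attained in every dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction}

Nori~[No] showed that a neighborhood of an immersed divisor with
ample normal bundle in a projective manifold $X$ accounts for a subgroup
of finite index in the fundamental group of any Zariski open subset
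of~$X$. Napier and Ramachandran~[NR, Theorem~0.1] extended this to
subspaces of any codimension:

\begin{nrthm}
Let $X$ be a projective manifold of dimension at least~$2$, and let
$\Phi:U\to X$ be a holomorphic map of connected manifolds which is
somewhere a submersion. Assume that $U$ contains a connected compact
analytic subspace $Y$ along which every locally free sheaf on $U$ has
a finite dimensional space of formal sections. Then
$\pi_1(\Phi^{-1}(Z))$ has image of finite index in $\pi_1(Z)$ for each
Zariski open set $Z\subset X$.
\end{nrthm}

Their proof separates the sheets of a covering by $L^2$ sections of a
positive line bundle. The extensions to nonprojective manifolds in
[NR, Sect.~3] and in the work of Todor, Chiose, and Marinescu~[TCM]
also require a line bundle with positivity properties. For surfaces,
Nori bounded the index by a quotient of intersection numbers, and Bost
and Charles~[BC] have revisited this bound and found arithmetic
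analogues. Napier and Ramachandran asked in the introduction to~[NR]
for such bounds in greater generality.

In this paper we remove the projectivity assumption, and we prove a
sharp numerical bound in every codimension. We first fix some
terminology. Manifolds are connected and Zariski open sets are nonempty.
If $\Phi:U\to X$ is a holomorphic map which is somewhere a
submersion, and $Z\subset X$ is Zariski open, we put
$$
d(Z)=\bigl[\pi_1(Z):\Phi_*\pi_1(\Phi^{-1}(Z))\bigr]
\in\{1,2,\dots,\infty\}.
$$
This number can only increase when $Z$ or $U$ is shrunk. For a
nonempty connected compact analytic set $Y\subset U$, we consider the
condition
\begin{itemize}
\item[$(*)$] $\dim H^0(V,\ol(D))<\infty$ for every connected
neighborhood $V$ of $Y$ and every effective divisor $D$ on $U$.
\end{itemize}
A section of a line bundle on $V$ is determined by its formal
completion along~$Y$, so the hypothesis of Napier and Ramachandran
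implies~$(*)$. The first main result therefore contains their theorem.

\begin{thm}\label{main}
Let $\Phi:U\to X$ be a holomorphic map from a complex manifold to a
compact K\"ahler manifold which is somewhere a submersion. If
$(U,Y)$ satisfies $(*)$, then there is a constant $b$ such that
$d(Z)\le b$ for every Zariski open set $Z\subset X$.
\end{thm}

\begin{rems}
1. The proof uses two preprints of 2026, by OpenAI~[O] and by Jiang and
Li~[JL1], which are quoted as Theorem~\ref{special} and are not reproved
here. For the finiteness of $d(X)$ only~[O] is needed.
The other results of this introduction use neither preprint.

\noindent 2. By passing to a smooth model (see Lemma~\ref{alter}), one
gets the theorem for every normal compact space $X$ which is
bimeromorphic to a K\"ahler manifold. It fails for general compact
complex manifolds. The twistor space of a flat $4$-torus has
fundamental group $\Z^4$ and contains rational curves with ample normal
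bundle.
\end{rems}

The idea of the proof is that the theorem of Napier and Ramachandran
takes care of the base of the algebraic reduction of~$X$, while the
fibers have virtually nilpotent fundamental groups. An infinite index
would then be detected by a cohomology class with twisted coefficients
which vanishes on~$U$. From such a class we construct infinitely many
independent sections of one line bundle near~$Y$.

The second main result is numerical. Let $\omega$ be a K\"ahler form on
a compact manifold $Y$ of dimension~$m$. The slope of a torsion-free
sheaf $\mathcal S$ is
$\int_Yc_1(\mathcal S)\wedge\omega^{m-1}/\operatorname{rank}\mathcal S$.
The \emph{slopes} $\mu_1\ge\dots\ge\mu_r$ of a vector bundle of rank $r$
are those of the quotients of its Harder--Narasimhan filtration, each
repeated according to its rank. For an ample bundle they are all
positive (see~[LZZ]).

\begin{thm}\label{bound}
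Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let
$\Phi:U\to X$ be a local biholomorphism, and let $Y\subset U$ be a compact
submanifold of dimension $m\ge1$ and codimension $r\ge1$. Assume that
the slopes $\mu_1,\dots,\mu_r$ of the normal bundle of $Y$ with respect
to $\Phi^*\omega$ are positive. Then, for every Zariski open set
$Z\subset X$,
\begin{equation}\label{ineq}
d(Z)\ \le\
\frac{\bigl(\int_Y\Phi^*\omega^m\bigr)^{r+1}}
{\mu_1\cdots\mu_r\,\int_X\omega^n}.
\end{equation}
Equality occurs, with any prescribed finite index, for all $m$ and $r$.
\end{thm}

An immersion $Y\to X$ extends to a local biholomorphism on a tubular
neighborhood of~$Y$, which gives the following:

\begin{cor}
If $Y\to X$ is a holomorphic immersion of a positive dimensional compact
manifold in a compact K\"ahler manifold and the normal bundle has
positive slopes, then the index of the image of $\pi_1(Y)$ in $\pi_1(X)$
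is at most the right-hand side of~\eqref{ineq}. In particular,
$\pi_1(Y)\to\pi_1(X)$ is surjective if that number is less than~$2$.
\end{cor}

For a smooth curve in a surface, \eqref{ineq} gives back Nori's bound
$(\Phi_*Y)^2/Y^2$. If one retains only $d(Z)\ge1$, it resembles the
degree bound of Pirio and Russo~[PR] for varieties covered by curves.
Theorem~\ref{bound} will be deduced from an inequality in which no
concavity is assumed. Write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For a real
$(1,1)$-form $\alpha$ on an $n$-fold, let $\alpha^n_+$ be $\alpha^n$
where $\alpha$ is positive definite and $0$ elsewhere.

\begin{thm}\label{morse}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let
$\Phi:U\to X$ be a holomorphic map from an $n$-dimensional manifold which
is somewhere a submersion. For every $C^\infty$ exhaustion function $g$
on $U$ and every Zariski open set $Z\subset X$,
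$$
d(Z)\int_X\omega^n\le\int_U(\Phi^*\omega+dd^cg)^n_+ .
$$
\end{thm}

Here the Monge--Amp\`ere equation on a covering takes the place of the
$\bar\partial$-equation. The method is a form of the mass concentration
of Demailly~[D] and Demailly and P\u aun~[DP]. The theorem may be
compared with the $L^2$ Riemann--Roch inequality of Nadel and
Tsuji~[NT], and with Boucksom's upper bound for the volume of a line
bundle by a Morse integral~[Bo]. Witt Nystr\"om~[W] has studied, on a
compact manifold, the transfer of volume to a normal bundle which
underlies Theorem~\ref{bound}.

Theorem~\ref{main} is proved in Sect.~1, except for a statement on
twisted cohomology which is the subject of Sect.~2. Theorem~\ref{morse}
is proved in Sect.~3 and Theorem~\ref{bound} in Sect.~4. The last two
sections do not depend on the preceding two.

\section{The weak Lefschetz theorem for a compact K\"ahler manifold}

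Throughout this section and the next, $\Phi:U\to X$ and $Y$ are as in
Theorem~\ref{main}. We begin with the projective case and with three
consequences of~$(*)$.

\begin{lem}[Napier--Ramachandran]\label{proj}
Theorem~\ref{main} holds if $X$ is projective.
\end{lem}

\begin{proof}
Let $n=\dim X>1$ and let $L$ be ample. By [NR, Theorem~3.3], there are
a constant $c_0>0$ and an effective divisor $D_0$ on $U$ such that, for
$\nu\gg0$ and all~$Z$,
$$
c_0\nu^nd(Z)\le\dim H^0\bigl(U,\Phi^*(L^\nu\otimes K_X)\otimes\ol(D_0)\bigr).
$$
For large $\nu$ this line bundle is defined by an effective divisor,
so $(*)$ applies. If $n=1$, use
$\Phi\times\mathrm{id}:U\times\mathbb P^1\to X\times\mathbb P^1$.
Condition $(*)$ persists, because a section of a given line bundle
is determined by its restrictions to finitely many general slices
$U\times\{t\}$. The case $n=0$ is trivial.
\end{proof}

\begin{lem}\label{alter}
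Let $\beta:U'\to U$ be a proper, surjective, generically finite
holomorphic map of manifolds, and let $Y'$ be a connected component of
$\beta^{-1}(Y)$. Then $(U',Y')$ satisfies $(*)$.
\end{lem}

\begin{proof}
Let $D'$ be an effective divisor on $U'$. A given neighborhood of $Y'$
contains a relatively compact one, $W$, whose boundary misses
$\beta^{-1}(Y)$. Choose a connected neighborhood $V$ of $Y$ which misses
$\beta(\partial W)$, and let $V'$ be the component of
$W\cap\beta^{-1}(V)$ containing $Y'$. Then $V'\to V$ is proper and
surjective, of some degree~$k$. The elementary symmetric functions of
the values on the fibers define a polynomial map
$$
H^0(V',\ol(D'))\to\bigoplus_{j=1}^kH^0(V,\ol(j\beta_*D'))
$$
which vanishes only at $0$. Hence no finite dimensional subspace of the
source has larger dimension than the target.
\end{proof}

Consequently, given a compact K\"ahler manifold $X'$ and a generically
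finite surjection $X'\to X$, we may replace $X$ by $X'$ and $U$ by a
desingularization of a component of $U\times_XX'$ dominating~$U$. This
applies to modifications. It also applies to finite unramified coverings
of a Zariski open set~$Z$, since these have K\"ahler compactifications
over~$X$. If the covering corresponds to $\Gamma'\subset\pi_1(Z)$, then,
for a suitable component, the image $G$ of $\pi_1(\Phi^{-1}(Z))$ is
replaced by $G\cap\Gamma'$.

\begin{lem}\label{nef}
Let $\Psi:U\to S$ be a holomorphic map to a projective manifold, and
let $V$ be a connected neighborhood of $Y$.
\begin{enumerate}
\item[(a)] Let $\mathcal E$ be a vector bundle on $S$ with nef dual, and
let $u\in H^0(V,\Psi^*\mathcal E)$. Then $u$ is constant on every
submanifold $T\subset V$ which $\Psi$ maps to a point. If $u$ has a
zero, then $u\equiv0$.
\item[(b)] If $\Lambda$ is a unitary local system on $S$, then every
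pluriharmonic section of $\Psi^*\Lambda$ on $V$ is flat. In particular,
pluriharmonic functions on $V$ are constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Griffiths vanishing theorem for nef bundles [L, Sect.~7.3]
and Castelnuovo--Mumford regularity, there is a very ample line bundle
$A$ such that $\Sym^k\mathcal E^*\otimes A$ is globally generated for
all $k\ge0$. Pairing its sections with $u^k$ gives elements of the space
$H^0(V,\Psi^*A)$, which is finite dimensional by~$(*)$. Their restrictions
to $T$ include the functions $\ell(u)^k$ for each linear form $\ell$ on
$\mathcal E_{\Psi(T)}$. These are linearly independent unless $\ell(u)$
is constant on $T$. Similarly, if $u(x)=0$ and $u\not\equiv0$, we get
nonzero elements of $H^0(V,\Psi^*A)$ vanishing to arbitrarily high
order at~$x$, which is impossible.

(b) Let $u$ be such a section. The plurisubharmonic function $|u|^2$ is
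constant on $Y$. Since its Levi form is the sum of the squared norms of
$\partial u$ and $\bar\partial u$, the section $u$ is locally constant
on $Y$ in flat frames. Near $y\in Y$ we have a unique decomposition
$u=u(y)+a+\bar b$ with $a$ and $b$ holomorphic and zero at~$y$. On $Y$
we have $a=-\bar b$, so $a$ and $b$ vanish on $Y$ near~$y$. By uniqueness,
these germs fit together to give holomorphic sections of the flat
bundles $\Psi^*\Lambda$ and $\Psi^*\bar\Lambda$ near $Y$ which vanish
on~$Y$. Unitary flat bundles are nef, so $a=b=0$ by~(a). Thus $u$ is flat
near $Y$, and hence on $V$.
\end{proof}

\begin{lem}\label{meet}
With finitely many exceptions, each prime divisor of $X$ contains the
image of a point at which $\Phi$ is a submersion.
\end{lem}

\begin{proof}
Only finitely many prime divisors $C_1,\dots,C_l$ of $U$ meet $Y$ and lie
in the critical set of $\Phi$. Near $Y$, the pullback of each exception
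is a combination of the~$C_i$. If there were more than $l+b_2(X)$
exceptions, some nonzero real combination $D$ of them would have zero
cohomology class and would satisfy $\Phi^*D=0$ near~$Y$. By the
$\partial\bar\partial$-lemma, $D=dd^cv$. Then $v\circ\Phi$ extends to a
nonconstant pluriharmonic function near $Y$, contrary to
Lemma~\ref{nef}(b).
\end{proof}

By a \emph{fibration} we mean a holomorphic surjection $f:X\to S$, with
connected fibers, onto a projective manifold. We call $Z$ \emph{adapted}
to $f$ if there is a simple normal crossing divisor $\Sigma\subset S$
such that:
\begin{enumerate}
\item[(i)] $R=X\setminus Z$ is a simple normal crossing divisor
containing $f^{-1}(\Sigma)$; and
\item[(ii)] $f$ and its restrictions to the strata of $R$ are
submersions over $S^\circ=S\setminus\Sigma$.
\end{enumerate}
Then $Z\to S^\circ$ is a $C^\infty$ fiber bundle with connected fiber
$F^\circ=F\setminus R$, where $F=f^{-1}(s)$. We can always achieve this by
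shrinking $Z$ and modifying $X$ and $S$ outside $Z$ and~$S^\circ$.
After a modification, $X$ has an \emph{algebraic reduction}, that is, a
fibration for which every meromorphic function on $X$ comes from~$S$
(see~[U]).

Let $D$ be a simple normal crossing divisor, possibly empty, in a compact
K\"ahler manifold~$F$. Following Campana~[C], one calls $F\setminus D$
\emph{special} if, for every $p>0$, every saturated rank one subsheaf of
$\Omega^p_F(\log D)$ has Iitaka dimension less than~$p$.

\begin{thm}[OpenAI {[O]} for $D=\emptyset$; Jiang and Li {[JL1]}]
\label{special}
If $F\setminus D$ is special, then $\pi_1(F\setminus D)$ is virtually
nilpotent.
\end{thm}

More precisely, the group is virtually abelian when $D$ is empty and
virtually of class at most two in general. Part~(a) of the next lemma
is due to Campana~[C] for compact fibers, and part~(b) to Fischer and
Forster~[FiF]. Jiang and Li~[JL2] have already combined the compact case
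of~(a) with~[O] in order to study K\"ahler groups.

\begin{lem}\label{fibers}
Let $f:X\to S$ be an algebraic reduction and let $Z$ be adapted to it.
\begin{enumerate}
\item[(a)] The very general fiber $F^\circ$ is special.
\item[(b)] Only finitely many prime divisors of $X$ map onto $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal W$ be a coherent sheaf on $X$ which is locally free over
$f^{-1}(S^\circ)$. Choose a basis, over $\C(S)$, of the rational sections
of $f_*\mathcal W$. Its members are meromorphic sections of $\mathcal W$
which are independent over the meromorphic function field of~$X$. By
Cramer's rule, their values at a general point of $X$ are independent.
By generic base change, they restrict to a basis of
$H^0(F,\mathcal W|_F)$ for a general fiber~$F$. Thus linearly
independent sections of $\mathcal W|_F$ have independent values at a
general point of~$F$.

Apply this to the countably many sheaves $\Sym^k\Omega^p_{X/S}(\log R)$.
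On a very general fiber, every positive power of an invertible subsheaf of
$\Omega^p_F(\log(R\cap F))$ then has at most one independent section.
This proves~(a).

Now let $D_1,\dots,D_k$ be distinct prime divisors mapping onto $S$, and
take $\mathcal W=\Omega^1_{X/S}\otimes\ol(\sum D_i)$. On a general fiber,
the divisors $D_i|_F$ are nonzero and have no common components. A real
combination of them with zero class equals $dd^cv$, and $\partial v$ is a
section of $\mathcal W|_F$ whose residues determine the combination. Hence
$k-b_2(F)\le\dim F$.
\end{proof}

The remaining ingredient will be proved in Sect.~2.

\begin{prop}\label{twisted}
Let $Z$ be adapted to a fibration $f:X\to S$, let $\Lambda$ be a nonzero
complex local system on $S^\circ$, and let $c\in H^1(Z,f^*\Lambda)$.
Suppose that the restriction of $c$ to a fiber, viewed as a map
$H_1(F^\circ,\C)\to\Lambda_s$, is surjective. Then the pullback of $c$ to
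$\Phi^{-1}(Z)$ is not zero.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X$ has an algebraic reduction $f:X\to S$.

We first show that each $d(Z)$ is finite, and for this we may assume $Z$
adapted. Let $\Gamma=\pi_1(Z)$, and let $G$ and $\Pi$ be the images in
$\Gamma$ of $\pi_1(\Phi^{-1}(Z))$ and $\pi_1(F^\circ)$. Then $\Pi$ is
normal and $\Gamma/\Pi=\pi_1(S^\circ)$. By Lemma~\ref{proj} applied to
$f\circ\Phi$, the subgroup $G\Pi$ has finite index. By
Lemma~\ref{fibers}(a) and Theorem~\ref{special}, the finitely generated
group $\Pi$ has a nilpotent characteristic subgroup $\Pi_0$ of finite
index. Thus $\Gamma_0=G\Pi_0$ has finite index in~$\Gamma$.

Suppose that $d(Z)=\infty$. Then $G\cap\Pi_0$ has infinite index in
$\Pi_0$. In a finitely generated nilpotent group, a subgroup of infinite
index also has infinite index in the abelianization. Hence, for
$B=(G\cap\Pi_0)[\Pi_0,\Pi_0]$, the abelian group $\Pi_0/B$ is infinite.
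Let $A\ne0$ be its quotient by the torsion subgroup. Since $B$ is normal
in $\Gamma_0$, the group $\Gamma_0$ acts on $A$ by conjugation, with
$\Pi_0$ acting trivially. The formula
$$
c(pg)=[p]\in A\qquad(p\in\Pi_0,\ g\in G)
$$
defines a cocycle on $\Gamma_0$ which vanishes on $G$ and maps $\Pi_0$
onto $A$. Let $\Gamma_1$ be the kernel of the action of $\Gamma_0$ on
$A/3A$. The group $\Pi_1=\Pi\cap\Gamma_1$ contains $\Pi_0$ and acts on $A$
through a finite group. It therefore acts trivially, by Minkowski's
lemma.

The covering of $Z$ defined by $\Gamma_1$ fibers over the finite covering
of $S^\circ$ defined by $\Gamma_1/\Pi_1$, and the fundamental group of the
fiber has image~$\Pi_1$. So $\Lambda=A\otimes\C$ is a local system on the
new base, and $c$ gives a class which is surjective on the fiber and
zero on $G\cap\Gamma_1$. After we compactify and shrink to an adapted
open set, this contradicts Proposition~\ref{twisted}. Hence
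$d(Z)<\infty$.

It remains to find a uniform bound. By Lemma~\ref{proj}, the indices of
$f\circ\Phi$ over the Zariski open subsets of $S$ attain a maximum $b_0$.
Choose an open set on which it is attained, and make the base change to
the corresponding covering of degree~$b_0$. The map $\Phi$ lifts, the
new fibration is again an algebraic reduction, and $d(Z)$ is divided by
$b_0$ for all small~$Z$. By the maximality of $b_0$, we may thus assume
that $f\circ\Phi$ has index $1$ over every Zariski open subset of~$S$.

Choose an adapted set $Z_0\to S^\circ$ which avoids the finitely many
divisors of Lemma~\ref{fibers}(b) and the exceptions of
Lemma~\ref{meet}. We claim that $d(Z)\le d(Z_0)$ for all $Z\subset Z_0$.
No divisorial component of $Z_0\setminus Z$ dominates $S$. So there is a
set $S'\subset S^\circ$, the complement of a divisor, such that for
$Z'=Z_0\cap f^{-1}(S')$ the set $Z'\setminus Z$ has codimension at
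least~$2$. Then
$$d(Z)\le d(Z\cap Z')=d(Z').$$
Define $G'$ and $\Pi'$ in $\Gamma'=\pi_1(Z')$ as before, so that
$\Gamma'=G'\Pi'$. The kernel of $\Gamma'\to\pi_1(Z_0)$ is normally
generated by meridians of the irreducible components of
$Z_0\setminus Z'$. The map $\Phi$ is a submersion at some point over each
such component, so $G'$ contains a meridian $\ell$ of each. Since
$Z_0\to S^\circ$ is locally a product, some meridian of the component
centralizes $\Pi'$. As $\Pi'$ is normal, so does $\ell$. Therefore every
conjugate of $\ell$ in $\Gamma'=G'\Pi'$ lies in $G'$. The kernel is thus
contained in $G'$, and $d(Z')=d(Z_0)$.
\end{proof}

\begin{rem}
Theorem~\ref{special} was used only to know that $\Pi$ is virtually
nilpotent. To bound $d(X)$ one can take $Z=f^{-1}(S^\circ)$, so only the
compact case is needed.
\end{rem}

\section{Results from Hodge theory}

This section contains the proof of Proposition~\ref{twisted}. Let $H$ be
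the local system $R^1f_*\C$ on $S^\circ$. A K\"ahler class on $X$
polarizes the variation of Hodge structure $H=H^{1,0}\oplus H^{0,1}$. We
use the polarization to identify $H_s$ with $H_1(F,\C)$. Under this
identification, $H^{1,0}$ is the annihilator of the holomorphic
$1$-forms. We will need three known facts.

\smallskip
\noindent(H1) (Deligne [De2, 1.12--1.13].) There is a decomposition
$H=\bigoplus\Lambda_i\otimes W_i$ of variations of Hodge structure, in
which the $\Lambda_i$ are pairwise nonisomorphic irreducible local
systems carrying polarized complex variations and the $W_i$ are graded
vector spaces.

\smallskip
\noindent(H2) (Fujino and Fujisawa [FF, Theorems~1.1 and~1.3].) Suppose
that the local monodromies of $H$ along $\Sigma$ are unipotent, and let
$\mathcal H$ be its canonical extension~[De1] to $S$. Then $H^{1,0}$
extends to a subbundle $\mathcal H^1$, the quotient
$Q=\mathcal H/\mathcal H^1$ is isomorphic to $R^1f_*\ol_X$, and $Q^*$ is
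nef. In particular, $R^1f_*\ol_X$ is locally free.

\smallskip
\noindent(H3) (Timmerscheidt [Ti].) If $\Lambda$ is a unitary local system
on $X$, then every class in $H^1(Z,\Lambda)$ is represented by
$\alpha+\bar\beta$ for closed forms
$\alpha\in H^0(X,\Omega^1_X(\log R)\otimes\Lambda)$ and
$\beta\in H^0(X,\Omega^1_X\otimes\bar\Lambda)$.

\begin{proof}[Proof of Proposition~\ref{twisted}]
Put $U^\circ=\Phi^{-1}(Z)$ and $\Psi=f\circ\Phi$, and suppose that
$\Phi^*c=0$ on $U^\circ$. The restriction
$e:H_1(F^\circ,\C)\to\Lambda$ of $c$ is a morphism of local systems. Our
assumptions persist if we shrink $Z$, make a finite unramified base
change of $S^\circ$, or replace $\Lambda$ by a nonzero quotient. After a
base change, the monodromy of $H^1(F,\Z)$ is trivial modulo~$3$. The local
monodromies of $H$, which are quasi-unipotent, are then unipotent. Next
we replace $\Lambda$ by an irreducible quotient.

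The kernel of $H_1(F^\circ,\C)\to H_1(F,\C)$ is spanned by the meridians
of the components of $R\cap F$, and the monodromy permutes these. If $e$
is nonzero on this kernel, then $\Lambda$ has finite monodromy, and a
further base change makes it trivial. Otherwise $\Lambda$ is a quotient
of $H$. If it is also unitary, then its local monodromies are trivial
and it extends to $S$. So there are two cases.

\smallskip
\emph{Case 1: $\Lambda$ extends to a unitary local system on $S$.}
Represent $c$ by $\alpha+\bar\beta$ as in (H3). Then
$\Phi^*(\alpha+\bar\beta)=du$ for a section $u$ on $U^\circ$. The closed
logarithmic form $\Phi^*\alpha$ therefore has no residues, and so it is
holomorphic on $U$. It follows that $u$ extends to a pluriharmonic section
of $\Psi^*\Lambda$ on~$U$. By Lemma~\ref{nef}(b), $du=0$. As $\Phi$ is
somewhere a submersion, $\alpha=\beta=0$. Hence $c=0$, a contradiction.

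\smallskip
\emph{Case 2: $e$ factors through $H$, and $\Lambda$ is not unitary.}
In (H1) we have $\Lambda\cong\Lambda_i$ for some~$i$. A polarized
variation with only one Hodge type is unitary, so $\Lambda_i$ has at least
two types. Since $H$ has only two, $W_i$ is concentrated in one degree.
Embed $\Lambda$ in $H$, and regard $c$ as a class in $H^1(Z,f^*H)$. Then
$e$ becomes an endomorphism of $H$ which preserves the Hodge decomposition
and is nonzero on $H^{0,1}$.

The class $c$ defines an extension of local systems on $Z$,
$$0\to f^*H\to\V\to\C\to0,$$
with unipotent local monodromies. As $e$ kills the meridians in
$F^\circ$, the local system $\V$ extends to $f^{-1}(S^\circ)$. Let
$\mathcal V$ be its canonical extension to $X$. This is an extension of
$\ol_X$ by $f^*\mathcal H$, and division by $f^*\mathcal H^1$ gives
\begin{equation}\label{ext}
0\to f^*Q\to\mathcal E\to\ol_X\to0 .
\end{equation}

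On a fiber $F$ over $s\in S^\circ$, the subspace $\mathcal H^1_s$ is
constant. So $\mathcal E|_F$ has a flat connection $\nabla$, and its class
as an extension of local systems is the composite
$$H_1(F,\C)\xrightarrow{\ e\ }H_s\to Q_s.$$
This map is nonzero and kills the annihilator of the holomorphic
$1$-forms. It is therefore the class of a nonzero holomorphic $1$-form
$\alpha$ on $F$ with values in $Q_s$. Thus $\mathcal E|_F$ has a holomorphic
section $\tau$ lifting $1$, with $\nabla\tau=\pm\alpha$. Any other
holomorphic lifting of $1$ differs from $\tau$ by a constant, and so has
the same covariant derivative.

In particular, \eqref{ext} splits holomorphically on these fibers. The
image of its class in $H^0(S,R^1f_*\ol_X\otimes Q)$ thus vanishes on
$S^\circ$, and hence on $S$ by (H2). By the Leray sequence, \eqref{ext} is
the pullback of an extension
$$0\to Q\to\mathcal E_S\to\ol_S\to0.$$
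The bundle $\mathcal E_S^*$ is an extension of nef bundles, so it is nef.

Since $\Phi^*c=0$, there is a flat section $\sigma$ of $\Phi^*\V$ on
$U^\circ$ lifting $1$. We check that $\sigma$ extends to a holomorphic
section of $\Phi^*\mathcal V$ on $U$. Locally $R=\{z_1\cdots z_k=0\}$, and
$\mathcal V$ has a frame in which the multivalued flat sections are
$\exp(\sum N_j\log z_j)v$, where the $N_j$ are commuting nilpotent matrices
and $v$ is constant. Near a general point of a component $\{w=0\}$ of
$\Phi^{-1}(R)$, write $z_j\circ\Phi=w^{m_j}u_j$ with units $u_j$. Because
$\sigma$ is single valued, the corresponding $v$ satisfies
$(\sum m_jN_j)v=0$. So $\sigma=\exp(\sum N_j\log u_j)v$ is holomorphic
there. The remaining points have codimension at least~$2$.

Let $u\in H^0(U,\Psi^*\mathcal E_S)$ be the image of $\sigma$. Choose
$x\in U^\circ$ at which $\Phi$ is a submersion. Let $F$ be the fiber through
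$\Phi(x)$, and let $T$ be a small connected neighborhood of $x$ in
$\Phi^{-1}(F)$. By Lemma~\ref{nef}(a), $u|_T$ is a constant vector of
$\mathcal E_{S,\Psi(x)}$. In other words, it is the pullback of a holomorphic
section of $\mathcal E|_F$ lifting~$1$. Therefore
$\nabla(u|_T)=\pm\Phi^*\alpha|_T\ne0$. But $u|_T$ is flat, because $\sigma$
is. This contradiction completes the proof.
\end{proof}

\section{The Monge--Amp\`ere equation on a covering}

We now turn to Theorem~\ref{morse}. Let $\theta$ be a smooth closed real
$(1,1)$-form on an $n$-fold. A function $\vphi\not\equiv-\infty$ is
\emph{$\theta$-plurisubharmonic} if its sum with any local potential of
$\theta$ is plurisubharmonic. For such a function and a locally
integrable $(n,n)$-form $\lambda\ge0$, we write
$(\theta+dd^c\vphi)^n\succeq\lambda$ if
\begin{equation}\label{weak}
(\theta+dd^c\vphi)\wedge\beta^{n-1}\ge(\lambda/\beta^n)^{1/n}\beta^n
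\end{equation}
as measures, for every smooth positive $(1,1)$-form $\beta$ on an open
subset. This linearization is familiar from the theory of viscosity
subsolutions~[EGZ]. We use three of its properties.
\begin{itemize}
\item For smooth $\vphi$, it follows from the pointwise inequality
$(\theta+dd^c\vphi)^n\ge\lambda$, by the inequality between arithmetic and
geometric means.
\item It is preserved under $L^1_{\rm loc}$ limits of $\vphi$ and $\lambda$.
\item It need only be checked outside a closed set of measure zero, since
the left-hand side of \eqref{weak} is a positive measure.
\end{itemize}

\begin{prop}\label{sub}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $Z$
be Zariski open, and let $\pi:M\to Z$ be a connected covering of degree
$d\le\infty$. Let $\lambda\ge0$ be an integrable $(n,n)$-form on $M$ with
$\int_M\lambda<d\int_X\omega^n$. Then there is a
$\pi^*\omega$-plurisubharmonic function $\vphi\le0$ on $M$ such that
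$(\pi^*\omega+dd^c\vphi)^n\succeq\lambda$.
\end{prop}

We first replace $\omega$ by a complete metric. Blow up $X$ outside $Z$
so that the complement of $Z$ becomes a simple normal crossing divisor.
Let $s_j$ be defining sections of its components, with Hermitian metrics
for which $-\log|s_j|^2\ge1$. For a suitable effective exceptional divisor
$E$, with defining section $s_E$ satisfying $|s_E|\le1$, put
$$
\rho=t\log|s_E|^2-\epsilon\sum_j\log(-\log|s_j|^2)\le0 .
$$
For $0<\epsilon\ll t\ll1$, the form $\omega+dd^c\rho$ is a complete K\"ahler
metric of Poincar\'e type on~$Z$. It has bounded curvature and bounded
geometry in quasi-coordinates~[Ko]. Its lifting $\gamma$ to $M$ has the
same properties, since quasi-coordinate maps are defined on balls. By
Fatou's lemma, we may choose $t$ and $\epsilon$ so that
$$\int_M\lambda<\int_M\gamma^n.$$

Write $\gamma_\vphi=\gamma+dd^c\vphi$. We will use the following two
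theorems on $(M,\gamma)$.
\begin{itemize}
\item (Cheng and Yau [CY, Theorem~4.4]; see also [WY, Lemma~30].) For each
$\chi\in C^\infty_c(M)$, there is a bounded smooth function $\vphi$ such that
$\gamma_\vphi^n=e^{\vphi+\chi}\gamma^n$ and
$C^{-1}\gamma\le\gamma_\vphi\le C\gamma$ for some constant~$C$.
\item (Omori [Om].) If a $C^2$ function $v$ is bounded above, there are
points $x_j$ with $v(x_j)\to\sup v$ and $dd^cv\le\gamma/j$ at~$x_j$.
\end{itemize}

\begin{lem}\label{mass}
Let $\vphi$ and $\vphi'$ be the solutions for $\chi$ and $\chi'$.
\begin{enumerate}
\item[(a)] If $\chi\le\chi'$, then $\vphi'\le\vphi$.
\item[(b)] If $\chi\ge0$, then $\vphi\le0$ and
$\int_M(1-e^\vphi)\gamma^n\le\int_Me^\vphi(e^\chi-1)\gamma^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At Omori's points for $\vphi'-\vphi$, we have
$\gamma_{\vphi'}\le(1+C/j)\gamma_\vphi$. The equations then give
$e^{\vphi'-\vphi}\le(1+C/j)^n$ at these points.

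(b) By (a), $w=-\vphi\ge0$. The form
$T=\sum_{j=0}^{n-1}\gamma_\vphi^j\wedge\gamma^{n-1-j}$ is closed and is
comparable to $\gamma^{n-1}$. Define the elliptic operator
$Pv=dd^cv\wedge T/\gamma^n$, so that $P\vphi=e^{\vphi+\chi}-1$. Then
$$
(a-P)w=h,\qquad\text{where}\quad a=\frac{1-e^{-w}}{w},\quad
h=e^\vphi(e^\chi-1).
$$
Here $h\ge0$ has compact support, $a$ is smooth, and $a\ge a_0>0$ because
$w$ is bounded. If $M$ is compact, (b) follows by integration.

Otherwise, exhaust $M$ by smooth relatively compact domains $\Omega_j$, and
solve $(a-P)w_j=h$ in $\Omega_j$ with $w_j=0$ on $\partial\Omega_j$. By the
maximum principle, $0\le w_j\le w_{j+1}\le w$. By Stokes' theorem,
$$
\int_{\Omega_j}(aw_j-h)\gamma^n=\int_{\partial\Omega_j}d^cw_j\wedge T\le0 .
$$
The limit $w_\infty$ of the $w_j$ is thus a smooth solution with
$\int aw_\infty\gamma^n\le\int h\gamma^n$. The function $v=w-w_\infty$ is
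bounded and nonnegative, and $Pv=av\ge a_0v$. Omori's theorem gives $v=0$.
Since $aw=1-e^\vphi$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sub}]
It suffices to find a $\gamma$-plurisubharmonic function $\vphi\le0$ with
$\gamma_\vphi^n\succeq\lambda$, for then $\vphi+\rho\circ\pi$ has the required
properties. Fix $A$ with $\int\lambda<A<\int\gamma^n$. Let $\mathcal K$ be the
set of $\gamma$-plurisubharmonic functions $\vphi\le0$ such that
$$\int_M(1-e^\vphi)\gamma^n\le A .$$
Because $A<\int\gamma^n$, no sequence in $\mathcal K$ tends to $-\infty$
locally uniformly. By the compactness theorem for plurisubharmonic functions
and Fatou's lemma, $\mathcal K$ is compact in $L^1_{\rm loc}$.

Suppose first that $\lambda=q\gamma^n$ with $q\in C_c^\infty(M)$. Put
$\vphi_0=0$, and let $\vphi_{k+1}$ be the Cheng--Yau solution for
$\chi_k=\log(1+qe^{-\vphi_k})$. That is,
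$$
\gamma_{\vphi_{k+1}}^n=e^{\vphi_{k+1}}\gamma^n+e^{\vphi_{k+1}-\vphi_k}\lambda .
$$
By Lemma~\ref{mass}(a) and induction, the $\vphi_k$ decrease and the $\chi_k$
increase. By Lemma~\ref{mass}(b),
$$
\int_M(1-e^{\vphi_{k+1}})\gamma^n\le\int_Me^{\vphi_{k+1}-\vphi_k}\lambda\le A .
$$
Hence the $\vphi_k$ decrease to some $\vphi\in\mathcal K$. Since $\vphi$ is
finite almost everywhere, $e^{\vphi_{k+1}-\vphi_k}\lambda\to\lambda$ in $L^1$.
Therefore $\gamma_\vphi^n\succeq\lambda$.

A general $\lambda$ is an $L^1$ limit of nonnegative smooth compactly supported
forms of mass less than~$A$. The corresponding functions lie in $\mathcal K$,
and a convergent subsequence gives the required~$\vphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{morse}]
Put $\alpha=\Phi^*\omega+dd^cg$ and suppose that the inequality fails. Then
there is a continuous volume form $\nu$ on $U$ with
$$\nu>\alpha^n_+\ \text{ everywhere},\qquad\int_U\nu<d(Z)\int_X\omega^n.$$
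Let $M\to Z$ be the covering defined by the image of $\pi_1(\Phi^{-1}(Z))$. It
has degree $d(Z)$, and $\Phi$ lifts to $\tilde\Phi:\Phi^{-1}(Z)\to M$. Let $U^*$
be the set on which $\tilde\Phi$ is defined and locally biholomorphic. Its
complement in $U$ is a nowhere dense analytic set. The direct image
$\lambda=\tilde\Phi_*(\nu|_{U^*})$ is an integrable form with the same mass as
$\nu$, and $\tilde\Phi^*\lambda\ge\nu$ on $U^*$.

Let $\vphi$ be given by Proposition~\ref{sub}. The function
$\vphi\circ\tilde\Phi$ is bounded above, so it extends from $U^*$ to a
$\Phi^*\omega$-plurisubharmonic function $\psi\le0$ on $U$. We have
$(\Phi^*\omega+dd^c\psi)^n\succeq\nu$ on $U^*$, and therefore on $U$.

Since $g$ is an exhaustion function, $\psi-g$ attains its maximum at some
point~$x$. In coordinates near $x$, there is a positive form $\beta$ with constant
coefficients such that
$$
\alpha\wedge\beta^{n-1}<(\nu/\beta^n)^{1/n}\beta^n\qquad\text{at }x.
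$$
Indeed, if $\alpha_x$ is positive definite, take $\beta=\alpha_x$. If not,
diagonalize $\alpha_x$. Take $\beta$ diagonal, with the entry $\epsilon^{n-1}$ in a
direction in which $\alpha_x\le0$ and the entry $\epsilon^{-1}$ in the other
directions, and let $\epsilon$ be small. The strict inequality persists near $x$.
Subtracting it from \eqref{weak}, we find that $\psi-g$ is strictly subharmonic
with respect to $\beta$ near $x$. So it cannot have a maximum at~$x$.
\end{proof}

\section{Bounds for the index}

In this section we prove Theorem~\ref{bound}. Let $p:N\to Y$ be the normal
bundle, let $\kappa=\Phi^*\omega|_Y$, and let $\delta=\int_Y\kappa^m$. For a
Hermitian metric $h$ in $N$, let $\Theta_h$ be $\frac{\sqrt{-1}}{2\pi}$ times its
curvature. The \emph{mean curvature} of $h$ is the Hermitian endomorphism $K_h$
of $N$ defined by
$$\Theta_h\wedge\kappa^{m-1}=K_h\,\kappa^m .$$

\begin{prop}\label{det}
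If $K_h$ is positive definite everywhere, then
$$
d(Z)\int_X\omega^n\le\int_Y\frac{\kappa^m}{\det K_h}.
$$
\end{prop}

\begin{proof}
We first compute on the total space of $N$, with the function $\rho(v)=|v|_h^2$.
Choose a holomorphic frame which is normal at $y\in Y$ and diagonalizes $K_h$ at
$y$, with eigenvalues $k_1,\dots,k_r$. At $v\in N_y$ we have
$\partial\rho=\sum\bar v_j\,dv_j$ and
\begin{equation}\label{split}
p^*\kappa+dd^c\rho=\bigl(\kappa-\langle\Theta_hv,v\rangle\bigr)
+\frac{\sqrt{-1}}{2\pi}\sum_jdv_j\wedge d\bar v_j .
\end{equation}
The first term involves only the directions of $Y$. The arithmetic mean of its
eigenvalues relative to $\kappa$ is $1-\sum k_j|v_j|^2$. Hence
$$
\bigl(\kappa-\langle\Theta_hv,v\rangle\bigr)^m_+
\le\Bigl(1-\sum k_j|v_j|^2\Bigr)_+^m\kappa^m ,
$$
where $t_+=\max(t,0)$. Integrating over the fibers with $x_j=|v_j|^2$, we get
\begin{equation}\label{model}
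\begin{split}
\int_N(p^*\kappa+dd^c\rho)^n_+
&\le\binom nm r!\int_Y\kappa^m\int_{x_j\ge0}\Bigl(1-\sum k_jx_j\Bigr)^m_+dx\\
&=\int_Y\frac{\kappa^m}{\det K_h},
\end{split}
\end{equation}
because the inner integral equals $m!/(n!\,k_1\cdots k_r)$. Fix $a$ so large that
$\langle K_hv,v\rangle>1$ when $\rho(v)\ge a$. By \eqref{split}, on the shell
$\{a\le\rho\le a+1\}$ the form $p^*\kappa+dd^c\rho$ has a negative direction in
$\ker\partial\rho$.

We now transfer this computation to $U$. Let $E$ be a diffeomorphism from a
neighborhood of the zero section of $N$ onto a neighborhood of $Y$, inducing the
identity on $Y$ and on the normal bundle. Put $E_\epsilon(v)=E(\epsilon v)$. Take
local holomorphic coordinates $(y,w)$ on $U$ with $Y=\{w=0\}$, and the induced
coordinates $(y,v)$ on~$N$. In the rescaled coordinates $(y,w/\epsilon)$ on $U$,
$$E_\epsilon(y,v)=(y+O(\epsilon),\,v+O(\epsilon)),$$
with the same estimate for derivatives. So, as $\epsilon\to0$, the complex
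structures $J_\epsilon$ pulled back by $E_\epsilon$ converge smoothly on
$\{\rho\le a+1\}$ to the complex structure of $N$. Likewise, the K\"ahler forms
$\theta_\epsilon=E_\epsilon^*\Phi^*\omega$ converge to $p^*\kappa$.

Work with $J_\epsilon$ for small $\epsilon$. At each point of the shell there is
still a vector $\xi\in\ker\partial\rho$ on which $\theta_\epsilon+dd^c\rho$ is
negative. In particular, $dd^c\rho$ is negative on~$\xi$. Choose a smooth function
$\eta$ on $[0,a+1)$ such that $\eta(t)=t$ for $t\le a$, $\eta'\ge1$, and
$\eta(t)\to\infty$ as $t\to a+1$. Then $g=\eta\circ\rho$ exhausts
$W=\{\rho<a+1\}$. On $\xi$ we have
$$
\theta_\epsilon+dd^cg=\theta_\epsilon+\eta'(\rho)\,dd^c\rho
\le\theta_\epsilon+dd^c\rho<0 .
$$
Thus the shell contributes nothing to $\int_W(\theta_\epsilon+dd^cg)^n_+$. Apply
Theorem~\ref{morse} to the restriction of $\Phi$ to $E_\epsilon(W)$, whose index is
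at least $d(Z)$. This gives
$$
d(Z)\int_X\omega^n\le\int_{\{\rho\le a\}}(\theta_\epsilon+dd^c\rho)^n_+ .
$$
The integrand depends continuously on the form and the complex structure. Letting
$\epsilon\to0$ and using \eqref{model} completes the proof.
\end{proof}

To choose $h$ we use the existence of approximate critical Hermitian structures,
which was suggested by Daskalopoulos and Wentworth. The version we need is a
consequence of the first main theorem of Li, Zhang, and Zhang~[LZZ], where the
earlier work on the K\"ahler case is also described.

\begin{thm}[see {[LZZ]}]\label{crit}
There are Hermitian metrics $h_j$ in $N$ such that the ordered eigenvalues of
$K_{h_j}$ converge in $L^1(Y)$ to the constants $\mu_1/\delta,\dots,\mu_r/\delta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{bound}]
We first make the mean curvatures uniformly positive by a conformal change, as
in~[LZZ]. Let $k^{(j)}$ be the smallest eigenvalue of $K_{h_j}$. Choose smooth
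functions
$$b_j\ge(\mu_r/\delta-k^{(j)})_+$$
whose mean values $\bar b_j$ tend to~$0$. By solving a Poisson equation on $Y$, we
can multiply $h_j$ by a positive function so as to add
$(b_j-\bar b_j)\,\mathrm{Id}$ to $K_{h_j}$. The new eigenvalues have the same limits
in $L^1$, and they are everywhere at least $\mu_r/\delta-\bar b_j$. For large $j$,
the functions $1/\det K_{h_j}$ are therefore positive and uniformly bounded, and
they converge in measure to $\delta^r/(\mu_1\cdots\mu_r)$.
Proposition~\ref{det} now gives
$$
d(Z)\int_X\omega^n\le\frac{\delta^{r+1}}{\mu_1\cdots\mu_r},
$$
which is \eqref{ineq}.

For the last assertion, fix $d\ge1$. The Godeaux--Serre construction gives a
projective $n$-fold $X$ with $|\pi_1(X)|=d$. Let $\Phi:U\to X$ be its universal
covering, so that $d(X)=d$. Let $L$ be very ample on $X$ and let
$\omega\in c_1(L)$. Take for $Y$ a smooth complete intersection of members of
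$|\Phi^*L^{l_1}|,\dots,|\Phi^*L^{l_r}|$, where $l_1\ge\dots\ge l_r\ge1$. Then
$$\delta=d\,l_1\cdots l_r\int_X\omega^n\qquad\text{and}\qquad\mu_j=l_j\delta,$$
so the right-hand side of \eqref{ineq} equals~$d$.
\end{proof}

\begin{rems}
1. Let $n=2$, let $Y^2>0$, and put $C=\Phi_*Y$. Then $C$ has irreducible support
and $C^2=\Phi^*C\cdot Y\ge Y^2>0$, so $C$ is nef. Inequality \eqref{ineq} reads
$d(Z)\le(\omega\cdot C)^2/(Y^2\,\omega^2)$. Letting the K\"ahler class tend to the
class of $C$, we get Nori's bound $d(Z)\le C^2/Y^2$.

\noindent 2. The hypothesis $\mu_r>0$ cannot be weakened to $\mu_r\ge0$, as one sees
from a fiber $Y\times\{0\}$ in the product of $Y$ with a complex torus.

\noindent 3. Suppose that $\dim U=\dim X$ and that $U$ has an exhaustion function
whose Levi form, outside a compact set, is negative on some vector in the complex
tangent space of each level set. After composition with a rapidly increasing
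function, the integrand in Theorem~\ref{morse} has compact support. So for such
pseudoconcave manifolds the conclusion of Theorem~\ref{main} holds with an explicit
bound, and without any appeal to Theorem~\ref{special}.
\end{rems}

\end{document}
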